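\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Kosi\'nski--McCarthy theorems\\
on norm-preserving extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kosi\'nski and McCarthy proved that a relatively polynomially convex set with
the norm-preserving extension property in a $C^3$ strongly linearly convex
domain is a totally geodesic complex submanifold. They also proved that such a
set is a retract in the ball, and in strictly convex or strongly linearly
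convex domains in $\C^2$. We give one short proof of all these statements.
From the theory of invariant distances it uses only the equality of the
Carath\'eodory distance and the Lempert function. The submanifold theorem
follows for $C^2$ boundaries too, and for all bounded strictly convex domains.
\end{abstract}

\section{Introduction}

Let $\Om\subset\C^d$ be a bounded domain, let $V\subset\Om$ be nonempty, and
write $\|p\|_V=\sup_V|p|$. The set $V$ has the \emph{extension property} if for
every polynomial $p$ there is a holomorphic $F$ on $\Om$ with $F=p$ on $V$ and
$\|F\|_\Om=\|p\|_V$. It is \emph{relatively polynomially convex} if
$\widehat V\cap\Om=V$, where
\[
\widehat V=\{z\in\C^d:\ |p(z)|\le\|p\|_V\text{ for all polynomials }p\}.
\]
This holds, in particular, if $\ov V$ is polynomially convex and
$\ov V\cap\Om=V$. It implies that $V$ is closed in $\Om$. The set $V$ is a
\emph{retract} if some holomorphic $R:\Om\to V$ is the identity on $V$.

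Let $\D$ be the unit disc. A \emph{geodesic} is a holomorphic map $f:\D\to\Om$
with a holomorphic left inverse $\varphi:\Om\to\D$. The set $V$ is
\emph{totally geodesic} if any two distinct points of $V$ lie in $f(\D)$ for
some geodesic $f$ with $f(\D)\subset V$. By the Schwarz--Pick lemma a geodesic
is a Kobayashi extremal for each pair of its points, so such a set is also
totally geodesic in the sense of \cite{KM}.

We consider two classes of bounded domains in $\C^d$, $d\ge2$. (The degenerate
case $d=1$ is treated in the final remark.)
\begin{itemize}
\item[(A)] \emph{Strictly convex domains}: $\Om$ is convex and $\partial\Om$
contains no line segment. No smoothness is assumed.
\item[(B)] \emph{Strongly linearly convex domains}: $\Om$ has a $C^2$ defining
function whose real Hessian is positive definite on the complex tangent space
at each boundary point.
\end{itemize}

\begin{theorem}\label{main}
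Let $\Om$ be of class {\rm(A)} or {\rm(B)}, and let $V\subset\Om$ be nonempty
and relatively polynomially convex.
\begin{enumerate}
\item[\rm(i)] If $V$ has the extension property, then $V$ is a totally geodesic
complex submanifold of $\Om$.
\item[\rm(ii)] If $d=2$, or if $\Om$ is the unit ball, then $V$ has the
extension property if and only if it is a retract.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Agler and McCarthy \cite{AM} proved the equivalence in (ii) for the bidisc.
Agler, Lykova and Young \cite{ALY} showed that the symmetrized bidisc has
extension sets that are not retracts. Kosi\'nski and McCarthy proved (ii) for
class (A), and both (i) and (ii) for class (B) with $C^3$ boundary, remarking
that $C^{2,\eps}$ suffices. These are the main results of \cite{KM}:
Theorems 1.5, 1.6, 3.1 and Corollary 1.7 in the arXiv numbering. For class (A)
in any dimension they proved that $V$ is totally geodesic. Their independent
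theorem on spectral sets is not discussed here.

To my knowledge theirs is the only proof in the literature. Kosi\'nski and
Zwonek \cite{KZ} observed that the same methods apply to the Carath\'eodory
sets they introduced, and the recent paper \cite{KM26} also refers back to the
proofs in \cite{KM}.

To show that a geodesic lies in $V$, the proof in \cite{KM} studies the
boundary behaviour of a special left inverse. For (A) this comes from the
Royden--Wong dual map, and for (B) from Lempert's biholomorphic normal form
along a geodesic. A Riemann map argument of Thomas then gives a contradiction
if the geodesic leaves $V$. Smoothness is the longest step. One shows that $V$
is analytic and builds real submanifolds of increasing dimension inside it,
using uniqueness and smooth dependence of geodesics, dimension counts and
invariance of domain. Class (A) in $\C^2$ requires another argument by
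invariance of domain.

\paragraph{What is new.}
None of those tools is needed. Our proof has two steps, each common to both
classes.
\begin{enumerate}
\item We apply Lempert's theorem to auxiliary domains that contain $\ov V$ and
shrink to a set meeting $\partial\Om$ only in $\ov V$. This produces a geodesic
whose boundary values lie in $\ov V$ by construction
(Proposition~\ref{geo}).
\item We show that a closed totally geodesic subset of \emph{any} bounded
domain is a complex submanifold (Proposition~\ref{smooth}). This needs only the
Schwarz lemma, Montel's theorem and orthogonal projection. The set is not
assumed to be analytic.
\end{enumerate}
Part (ii) then takes a few lines. The submanifold conclusion for class (A) with
$d\ge3$, and for class (B) with only $C^2$ boundary, appears to be new.

\section{Background}

For a domain $U$ and $a,b\in U$, put
\[
c_U(a,b)=\sup\{|\psi(b)|:\ \psi:U\to\D\text{ holomorphic},\ \psi(a)=0\}.
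\]
We quote two classical theorems. In both, $U$ is a bounded domain that is
convex or of class (B).

\begin{itemize}
\item[(L)] \emph{If $a\ne b$ and $c_U(a,b)<s<1$, there is a holomorphic
$f:\D\to U$ with $f(0)=a$ and $f(s)=b$.}

This is Lempert's theorem that the Carath\'eodory distance equals the Lempert
function \cite{L81,L82,L84}. For class (B) with $C^2$ boundary see
\cite[Theorem 1.3]{KW}.

\item[(R)] \emph{Every holomorphic function on $U$ is a locally uniform limit
of polynomials.}

Indeed, such a domain is $\C$-convex, and $\C$-convex domains are Runge
domains; see \cite[Chapter 2]{APS}.
\end{itemize}
Lempert's theorem and polynomial approximation are also used in \cite{KM}. We
need one standard consequence of the maximum principle as well.

\begin{itemize}
\item[(M)] \emph{If $\Om$ is of class {\rm(A)} or {\rm(B)}, every nonconstant
holomorphic $f:\D\to\ov\Om$ maps into $\Om$.}
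\end{itemize}
To see this, let $\xi\in\partial\Om$. There is a polynomial $q$ with $q(\xi)=0$
and $\operatorname{Re}q<0$ at all other points of $\ov\Om$ near $\xi$. In case
(A) take a supporting affine function. In case (B) the domain is strongly
pseudoconvex, and we take a Levi polynomial. If $f(\lambda_0)=\xi$, the
harmonic function $\operatorname{Re}q\circ f$ has a local maximum at
$\lambda_0$, so it vanishes nearby. Then $f=\xi$ near $\lambda_0$, and $f$ is
constant.

\section{Extension sets are totally geodesic}

\begin{lemma}\label{shrink}
Let $\Om$ be of class {\rm(A)} or {\rm(B)}, and let $V\subset\Om$ be nonempty.
There are bounded domains $U_1\supset U_2\supset\cdots\supset\ov V$, each
convex or of class {\rm(B)}, such that
\[
K:=\bigcap_n\ov{U_n}\ \subset\ \Om\cup\ov V .
\]
\end{lemma}

\begin{proof}
(A) Let $U_n$ be the open $1/n$-neighbourhood of the convex hull of $\ov V$.
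This hull is compact, so it equals $K$, and $K\subset\ov\Om$. Every point of
$\partial\Om$ is an extreme point of $\ov\Om$. Hence it can be a convex
combination of points of $\ov V$ only if it belongs to $\ov V$.

(B) Take a $C^2$ defining function $r$ on $\C^d$, positive off $\ov\Om$ and
equal to $1$ outside a large ball. Take a smooth $\chi\ge0$ on $\C^d$ whose
zero set is exactly $\ov V$; every closed set is such a zero set. Put
\[
U_n=\{r+\eps(\chi-1/n)<0\}.
\]
As $\eps\to0^+$, these defining functions tend to $r$ in $C^2$ on the large
ball, uniformly in $n$, and they stay positive outside it. Nonvanishing of the
gradient and the Hessian condition are stable under $C^2$-small perturbations.
So for one small $\eps>0$, all the $U_n$ are bounded domains, diffeomorphic to
$\Om$ and of class (B). They decrease, and they contain $\ov V$, where $r\le0$
and $\chi=0$. If $z\in K\setminus\Om$, then $r(z)+\eps\chi(z)\le0\le r(z)$.
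Thus $\chi(z)=0$ and $z\in\ov V$.
\end{proof}

\begin{proposition}\label{geo}
Let $\Om$ be of class {\rm(A)} or {\rm(B)}. If $V\subset\Om$ is relatively
polynomially convex and has the extension property, then $V$ is totally
geodesic.
\end{proposition}

\begin{proof}
Fix distinct $a,b\in V$ and put $t=c_\Om(a,b)$. By Montel's theorem there is a
holomorphic $\varphi:\Om\to\D$ with $\varphi(a)=0$ and
$\varphi(b)=t\in(0,1)$. Let $U_n$ and $K$ be as in Lemma~\ref{shrink}.

We claim that $c_{U_n}(a,b)\le t$. Let $\psi:U_n\to\D$ be holomorphic with
$\psi(a)=0$. Since $\ov V$ is a compact subset of $U_n$, (R) shows that $\psi$
is a uniform limit on $\ov V$ of polynomials $p$ with $p(a)=0$ and
$\|p\|_V<1$. The norm-preserving extension of such a $p$ maps $\Om$ into $\D$
and vanishes at $a$, so $|p(b)|\le t$. Hence $|\psi(b)|\le t$, as claimed.

Choose $t_n\in(t,1)$ with $t_n\to t$. By (L) there are holomorphic
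$f_n:\D\to U_n$ with $f_n(0)=a$ and $f_n(t_n)=b$. A subsequence converges
locally uniformly to a holomorphic map
\[
f:\D\to K,\qquad f(0)=a,\quad f(t)=b.
\]
By (M), $f(\D)\subset\Om$. The map $\varphi\circ f:\D\to\D$ fixes $0$ and $t$,
so it is the identity. Thus $f$ is a geodesic.

Suppose that $|\lambda_k|\to1$ and $f(\lambda_k)\to z$. Then $z\in K$, and
$z\notin\Om$ because $|\varphi(f(\lambda_k))|=|\lambda_k|\to1$. So
$z\in\ov V$. The maximum principle now gives $|p\circ f|\le\|p\|_V$ for every
polynomial $p$. That is, $f(\D)\subset\widehat V\cap\Om=V$.
\end{proof}

\section{Totally geodesic sets are smooth}

\begin{proposition}\label{smooth}
Let $\Om\subset\C^d$ be any bounded domain. Every nonempty, relatively closed,
totally geodesic set $V\subset\Om$ is a connected complex submanifold.
\end{proposition}

The idea of detecting smoothness by comparing secants with tangents is
classical; see \cite{BG} for results and history. Estimate \eqref{quad} below
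is a local form of Federer's condition for positive reach \cite{F}. We use no
result from these papers.

\begin{proof}
The set $V$ is connected, since any two of its points lie on a disc in $V$. For
$x\in V$ put $\delta(x)=\dist(x,\partial\Om)$ and
\[
T_x=\{\gamma'(0):\ \gamma\text{ is holomorphic near }0\in\C
\text{ with values in }V,\ \gamma(0)=x\}.
\]
This set contains $0$ and is closed under multiplication by complex scalars.

Given distinct $x,y\in V$, take a geodesic $f:\D\to V$ through them,
parametrized so that $f(0)=x$ and $f(t)=y$ with $0<t<1$. Let $M$ be the
diameter of $\Om$. Then
\begin{equation}\label{schwarz}
t\le\frac{|y-x|}{\delta(x)},\qquad |y-x-tf'(0)|\le 2Mt^2 .
\end{equation}
The first inequality is the Schwarz lemma for a left inverse of $f$ on the ball
$B(x,\delta(x))$; it is trivial if $y$ is outside that ball. The second is the
Schwarz lemma for $f(\lambda)-x-\lambda f'(0)$, which is bounded by $2M$ and
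vanishes to second order at $0$. In particular,
\begin{equation}\label{quad}
\dist(y-x,\,T_x)\le \frac{2M}{\delta(x)^2}\,|y-x|^2\qquad(x,y\in V).
\end{equation}

\medskip\noindent
\emph{Step 1: limits of secants are tangent, and $T_x$ is a linear space.}
Let $x_n\neq y_n$ be points of $V$, both tending to $x\in V$, and suppose that
$(y_n-x_n)/|y_n-x_n|\to v$. We claim that $v\in T_x$.

Take $f_n,t_n$ as in \eqref{schwarz}. The numbers $t_n/|y_n-x_n|$ are bounded.
Along a subsequence they converge to some $s$, and $f_n$ converges locally
uniformly to some $f:\D\to\ov V$ with $f(0)=x$. Near $0$ the map $f$ takes
values in $\ov V\cap\Om=V$. By \eqref{schwarz}, $v=sf'(0)\in T_x$.

If $\gamma_1'(0)$ and $\gamma_2'(0)$ are distinct elements of $T_x$, apply the
claim to $x_n=\gamma_1(1/n)$ and $y_n=\gamma_2(1/n)$. It gives
$\gamma_2'(0)-\gamma_1'(0)\in T_x$. So $T_x$ is a complex linear subspace.

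\medskip\noindent
\emph{Step 2: projection onto a tangent space.}
Fix a point of $V$ and translate it to $0$. Let $\pi$ be the orthogonal
projection onto $T_0$. We claim that for a small ball
$B=B(0,\eps)$ with $\ov B\subset\Om$,
\begin{align}
&|y-x|\le2|\pi(y-x)| &&\text{for }x,y\in V\cap\ov B,\label{lip}\\
&\pi:T_x\to T_0\text{ is bijective} &&\text{for }x\in V\cap B.\label{iso}
\end{align}
If \eqref{lip} failed for arbitrarily small balls, Step 1 would give a unit
vector $v\in T_0$ with $|\pi v|\le1/2$, which is absurd. Differentiating
\eqref{lip} along curves through $x$ gives injectivity in \eqref{iso}.

Suppose surjectivity fails at points $x_n\to0$ of $V$. Choose unit vectors
$\nu_n\in T_0$ orthogonal to $\pi(T_{x_n})$, and hence to $T_{x_n}$. We may
assume that $\nu_n\to\nu\in T_0$. By \eqref{quad}, for every $y\in V$,
\[
|\langle y,\nu\rangle|=\lim_n|\langle y-x_n,\nu_n\rangle|
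\le\frac{2M}{\delta(0)^2}\,|y|^2 .
\]
Take $y=\gamma(\lambda)$, where $\gamma$ is a holomorphic curve in $V$ with
$\gamma(0)=0$ and $\gamma'(0)=\nu$. Dividing by $|\lambda|$ and letting
$\lambda\to0$ gives $1\le0$. This proves \eqref{iso}.

\medskip\noindent
\emph{Step 3: $V$ is a holomorphic graph near $0$.}
Let $W=\{w\in T_0:|w|<\eps/4\}$. Given $w\in W$, let $x$ minimize $|\pi x-w|$
on the compact set $V\cap\ov B$. Comparison with the point $0$ gives
$|\pi x|\le2|w|$, so $|x|\le4|w|<\eps$ by \eqref{lip}. Thus $x\in B$.
Differentiating $|\pi\gamma(\lambda)-w|^2$ along holomorphic curves $\gamma$ in
$V$ through $x$ shows that $\pi x-w$ is orthogonal to $\pi(T_x)=T_0$. Hence
$\pi x=w$.

By \eqref{lip}, $x=:h(w)$ is the only point of $V\cap B$ over $w$, and $h$ is
$2$-Lipschitz. Let $A:T_0\to T_x$ be the complex linear inverse of the map in
\eqref{iso}. The linear map $I-A\pi$ vanishes on $T_x$, so \eqref{quad} gives,
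as $w'\to w$,
\[
h(w')-h(w)-A(w'-w)=(I-A\pi)\bigl(h(w')-h(w)\bigr)=O(|w'-w|^2).
\]
So $h$ is complex differentiable at every point of $W$. Therefore
$V\cap B\cap\pi^{-1}(W)$ is the graph of the holomorphic map
$W\ni w\mapsto h(w)-w\in T_0^\perp$. In particular, $V$ is a complex
submanifold near $0$, of dimension $\dim T_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Part (i) follows from Propositions~\ref{geo} and~\ref{smooth}.

For (ii), if $R:\Om\to V$ is a retraction, then $p\circ R$ is a
norm-preserving extension of $p|_V$. Conversely, let $V$ have the extension
property. Then $V$ is a closed, connected, totally geodesic complex submanifold
of $\Om$.

If $\dim V=0$, then $V$ is a point. If $\dim V=d$, then $V$ is open and closed
in $\Om$, so $V=\Om$. Both are retracts. If $\dim V=1$, take a geodesic
$f:\D\to V$ with left inverse $\varphi$. The map $f\circ\varphi:\Om\to V$ is
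the identity on $f(\D)$, and hence on the whole connected Riemann surface $V$.
So $V$ is a retract. This settles the case $d=2$.

Now let $\Om$ be the unit ball. Automorphisms preserve totally geodesic
submanifolds and retracts, so we may assume that $0\in V$. If $f$ is a geodesic
with $f(0)=0$ and left inverse $\varphi$, the Schwarz lemma gives
\[
|\lambda|=|\varphi(f(\lambda))|\le|f(\lambda)|\le|\lambda| .
\]
Thus the holomorphic map $f(\lambda)/\lambda$ has constant Euclidean norm, so
it is constant, and $f(\lambda)=\lambda f'(0)$. Every nonzero point of $V$ lies
on such a geodesic contained in $V$, so $V\subset T_0\cap\Om$. Since
$\dim V=\dim T_0$, the set $V$ is open and closed in $T_0\cap\Om$, and hence
equal to it. The orthogonal projection onto $T_0$ retracts $\Om$ onto $V$.
\qed

\begin{remark}
For $d=1$ the Hessian condition in (B) is vacuous, but the problem is trivial:
in any bounded planar domain, a nonempty relatively polynomially convex set $V$
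with the extension property is a point or all of $\Om$.

Indeed, if $z\in\Om\setminus V$, take a polynomial $p$ with $|p(z)|>\|p\|_V$.
Its extension $F$ differs from $p$, so $V\subset\{F=p\}$ is discrete. Any
$a\in V$ is then isolated in $\widehat V$. By Runge's theorem there are
polynomials converging uniformly on $\widehat V$ to the indicator function of
$\{a\}$. A subsequence of their extensions converges to a holomorphic $G$ on
$\Om$ with $|G|\le1$, $G(a)=1$ and $G=0$ on $V\setminus\{a\}$. By the maximum
principle $G\equiv1$, so $V=\{a\}$.
\end{remark}

\end{document}
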